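\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.3cm}\noindent\textbf{#1.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Optimal Tail Size and Backlog in Cup Games on Any Number of Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each step of the $p$-processor cup game, a filler pours $p$ units of water into $n$ cups, at most $1$ unit per cup, and an emptier takes up to $1$ unit out of each of $p$ cups. The emptier wants to control both the \emph{backlog}, which is the largest fill, and the \emph{tail size}, which counts the cups with fill at least $2$. Against an oblivious filler, Kuszmaul (STOC 2021) obtained tail size $O(\log n\log\log n+p\log p)$ and backlog $O(\log\log n+\log p)$ for $\poly n$ steps.

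We give a randomized emptier with tail size $O(\log n+p)$ and backlog $O(\log\log n)$, with high probability, and we show that both bounds are optimal for every $p<n$.

We also give a guarantee for games of unbounded length that uses no resource augmentation. For $p=1$, there is an emptier such that at any given step, with high probability, the backlog is $O(\log\log n)$ and only $O(\log n)$ cups are above a constant height. For general $p$, no emptier can keep the backlog at $o(\log p)$ indefinitely.
\end{abstract}

\maketitle

\section{Introduction}

The \defn{$p$-processor cup game} is played on $n\ge p$ cups, all empty at first. In every step a \defn{filler} pours a total of $p$ units of water, at most $1$ unit into any one cup. An \defn{emptier} responds by picking up to $p$ cups and taking up to $1$ unit out of each. Cups model tasks, water models unfinished work, and the emptier is a scheduler with $p$ processors. The game goes back to Liu~\cite{Liu69}, and its uses in scheduling, buffer management and deamortization are surveyed in~\cite{K20,K21}. We study randomized emptiers against an \defn{oblivious} filler, who must fix all of its moves in advance.

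\paragraph{Past work on backlog}
The \defn{backlog} is the fill of the fullest cup. The greedy emptier keeps it at $O(\log n)$~\cite{DS87,Adler03,K20}, which is optimal among deterministic emptiers for $n\ge 2p$. Randomization reduces it to $O(\log\log n)$ if the emptier is given \defn{resource augmentation}, that is, the ability to remove water faster than it arrives~\cite{DR91,BFK19}. Without augmentation, Kuszmaul~\cite{K20} proved that the \defn{smoothed greedy algorithm} of Bender, Farach-Colton and Kuszmaul~\cite{BFK19} has backlog $O(\log\log n+\log p)$. The known lower bounds are $\Omega(\log\log(n/p))$~\cite{BFK19} and $\Omega(\log\log p)$~\cite{K20}, so the gap is exponential when $p=n^{\Omega(1)}$.

\paragraph{Past work on tail size}
The \defn{tail size} is the number of cups with fill at least $2$. Kuszmaul~\cite{K21} added random priorities to smoothed greedy. He showed that the resulting \defn{asymmetric smoothed greedy algorithm} has tail size $O(\log n\log\log n+p\log p)$ and backlog $O(\log\log n+\log p)$ for $\poly n$ steps, with high probability. He also proved a lower bound of $\Omega(\log n/\log\log n+p)$ on tail size for emptiers with polynomially bounded backlog. To our knowledge these bounds have not been improved, even for $p=1$.

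\paragraph{This paper: tight bounds for every $p$}
We give one algorithm that, with high probability for $\poly n$ steps, has
\[
\text{tail size } O(\log n+p)\qquad\text{and}\qquad\text{backlog } O(\log\log n)
\]
(Theorem~\ref{thm:main}). Both bounds are optimal for all $p<n$ (Theorem~\ref{thm:lower}).

The analysis also improves the guarantees of the existing algorithms. Both versions of smoothed greedy have backlog $O(\log\log n)$ for every $p$ (Theorem~\ref{thm:smoothed}), and for $p=1$ the asymmetric version has tail size $O(\log n)$ (Theorem~\ref{thm:single}). For general $p$ our tail bound uses a new algorithm, which interrupts greedy play with cleanup phases that gather water into few cups.

\paragraph{Unending guarantees}
A guarantee is \defn{unending} if it holds with high probability at each fixed step, however late. The known unending guarantees of backlog $o(\log n)$ use resource augmentation~\cite{BFK19,K21}. Without it, they are impossible for greedy-like emptiers in the multi-processor game~\cite{K20}, and for monotone stateless emptiers when $p=1$~\cite{K21}. We show that for $p=1$ an emptier with memory does have such a guarantee: its backlog is $O(\log\log n)$, and only $O(\log n)$ cups have fill above $42$ (Theorem~\ref{thm:unending}). We do not know whether $42$ can be replaced by $2$. For general $p$, every emptier eventually has backlog $\ln p-O(1)$ (Theorem~\ref{thm:nounending}), so the limit on the number of steps in our main theorem cannot be dropped.

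\paragraph{Related work on online discrepancy}
One of our tools is an online rounding scheme. General results on online vector balancing give error $O(\sqrt{\log n})$ per coordinate~\cite{KRR24}, and for carpooling the optimal error is $\Theta(\log^{1/3}n)$~\cite{Lei26}. We need constant error in each cup, but can afford more in the totals. We obtain this from the fixed-point walks of Liu, Sah and Sawhney~\cite{LSS22} and the three-way coupling of Aden-Ali~\cite{AA26}. Altschuler and Tikhomirov~\cite{AT26} combined that coupling with a walk of bounded support. Our Lemma~\ref{lem:sign} is a small discrete instance of the same method.

\paragraph{Outline}
Section~\ref{sec:alg} defines the algorithm, Section~\ref{sec:overview} explains the ideas behind it, and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:lower} proves the matching lower bounds. Section~\ref{sec:unending} treats unending guarantees.

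\paragraph{Conventions}
The filler pours $x_t(j)\in[0,1]$ into cup $j$ in step $t$, where $\sum_jx_t(j)=p$. Time $t$ means the end of step $t$. We write $X_j(t)=\sum_{i\le t}x_i(j)$ and $c_j(s,t)=X_j(t)-X_j(s)$.

In Sections~\ref{sec:alg}--\ref{sec:analysis} the game lasts $T$ steps. We fix an integer $\lambda\ge\ln(nT)$ that is at least a sufficiently large constant, and we set $m=p+\lambda$. An event holds \defn{with high probability} if its failure probability can be made $e^{-\kappa\lambda}$, for any constant $\kappa$, by adjusting the other constants. We may therefore take union bounds over $(nT\lambda)^{O(1)}$ such events. The main case is $T=\poly n$ and $\lambda=\Theta(\log n)$.

\section{The Greedy-with-Cleanup Algorithm}\label{sec:alg}

The algorithm first converts the water into a stream of unit jobs, called arrivals. This conversion runs in the background and does not depend on the emptier's moves. The algorithm then decides which arrivals to serve. All the random choices below are independent.

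\paragraph{Offsets and heights}
Following~\cite{BFK19}, each cup gets a uniform \defn{offset} $r_j\in[0,1)$. To \defn{serve} a cup is to remove $1$ unit from it, or all of its water if it has less. Let $S_j(t)$ count the services of cup $j$ up to time $t$. Its \defn{virtual fill} is $f_j(t)=X_j(t)+r_j-S_j(t)$. We keep virtual fills nonnegative, so they bound the true fills from above.

Put $K_j(t)=\lfloor X_j(t)+r_j\rfloor$. Cup $j$ has a \defn{crossing} in step $t$ if $K_j(t)>K_j(t-1)$, and it has at most one per step. Its \defn{height} is $Z_j(t)=\lfloor f_j(t)\rfloor=K_j(t)-S_j(t)$. The fractional part $u_j(t)=f_j(t)-Z_j(t)$ is uniform in $[0,1)$ and does not depend on the emptier's moves.

Each cup also gets a uniform \defn{priority} $\pi_j\in[0,1)$. Smoothed greedy serves the $p$ cups of largest virtual fill, omitting any of height $0$. Asymmetric smoothed greedy does the same, except that it ranks the cups of height $1$ by priority.

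\paragraph{The light buffer}
Each crossing creates a job for its cup. A buffer can store one job per cup, and a counter $D$, the \defn{debt}, starts at $0$. A step of the buffer has two parts.
\begin{enumerate}
\item Each new job is stored if its cup has no stored job. Otherwise it is \defn{released}, and $D$ is incremented.
\item The following is done $p$ times. If $D>0$, then $D$ is decremented. Otherwise the stored job of highest priority, if there is one, is released.
\end{enumerate}
Let $L_j(t)$ count the released jobs of cup $j$, so that $K_j-1\le L_j\le K_j$.

\paragraph{Balanced rounding}
We round the input a second time, using the following lemma. It is proved in Section~\ref{sec:rounding}.

\begin{lemma}[Balanced rounding]\label{lem:round}
There is a randomized online algorithm, independent of $T$ and $\lambda$, that outputs a set $G_t$ of cups in each step $t$ and has the following properties. Let $\Gamma_j(t)=|\{i\le t:j\in G_i\}|$ and $E_t=\sum_{i\le t}(|G_i|-p)$, and fix $s<t$ and $\xi\ge1$.
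\begin{enumerate}
\item[(a)] Always, $|\Gamma_j(t)-X_j(t)|\le7$ for every cup $j$.
\item[(b)] With probability at least $1-e^{-\xi}$, $|E_t|=O(\xi)$.
\item[(c)] With probability at least $1-e^{-\xi}$, $\sum_{s<i\le t}\bigl||G_i|-p\bigr|=O(t-s+\xi)$.
\end{enumerate}
\end{lemma}

\paragraph{Arrivals and loads}
In step $t$ we choose a set $A_t$ of cups, each of which gets one \defn{arrival}. Let $Y_j(t)$ count the arrivals of cup $j$. First we put into $A_t$ every cup with $Y_j(t-1)<\Gamma_j(t)-9$. Then we add further cups with $Y_j(t-1)<L_j(t)$, until $|A_t|=|G_t|$ or none remain.

Since $L_j>X_j-2\ge\Gamma_j-9$, induction shows that the cups of the first kind lie in $G_t$ and that $\Gamma_j-9\le Y_j\le L_j$ at all times. Hence
\begin{equation}\label{eq:17}
0\le K_j(t)-Y_j(t)\le17 .
\end{equation}
The \defn{load} of cup $j$ is $z_j=Y_j-S_j$, and the cup is \defn{loaded} if $z_j\ge1$. We only serve loaded cups, so $0\le z_j\le Z_j\le z_j+17$.

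\paragraph{Greedy steps and cleanup steps}
Let $C_1,C_2$ be large constants, and put $N=\lceil C_1\ln\lambda\rceil$ and $w=\lceil\lambda^{3/4}\rceil$. If at most $C_2m$ cups are loaded at time $t-1$, then step $t$ is a \defn{greedy step}. After adding the arrivals, we serve the $p$ highest loaded cups, or all of them if there are fewer than $p$.

Every other step is a \defn{cleanup step}. A maximal run of cleanup steps is a \defn{phase}, and we cut each phase into \defn{blocks} of $\lambda$ steps. Each cup has a \defn{trigger} $\tau_j$, drawn once and uniformly from $\{w,\dots,2w-1\}$. In cleanup step $t$, cup $j$ is
\begin{itemize}
\item \defn{full} if $z_j(t-1)\ge N$;
\item \defn{held} if it is not full and has had more than $\tau_j$ arrivals in this block, counting step $t$;
\item \defn{free} otherwise.
\end{itemize}
We also keep a count $y_j\le z_j$ of the \defn{new units} in cup $j$. It is $0$ when the phase begins, rises with each arrival, and falls with each service if it is positive. After adding the arrivals, we go down the following list until $p$ cups have been served:
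\begin{enumerate}
\item full cups in $A_t$;
\item free cups with $y_j\ge2$;
\item the remaining free cups in $A_t$;
\item the remaining free cups with $y_j=1$;
\item the remaining free loaded cups.
\end{enumerate}
Held cups are not served. A full cup is served only when it has an arrival, so it stays full for the rest of the phase.

\section{Technical Overview}\label{sec:overview}

This section is informal, and the proofs do not rely on it.

\paragraph{Priority levels of geometric width}
Kuszmaul~\cite{K21} cuts the priorities into $\Theta(\log\log n)$ equal levels. He shows that the number of jobs stored above a level is roughly the square root of the number stored in it. The factor $\log\log n$ in his bound is the reciprocal of the width of a level. We make the same comparison with the levels $[2^{-i-1},2^{-i})$. Level $i$ then costs a factor of $2^i$, but that factor sits under $i+1$ square roots, and the total cost is constant.

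\paragraph{Removing $\log p$ from the backlog}
As in~\cite{K20}, we track the water above each height $\ell$. If we count only whole units, this quantity can fluctuate by $\sqrt p$ even when almost all water goes into the same $p$ cups. Counting the fractional parts of the $p$ highest cups would cancel the fluctuation. However, that set of cups depends on the offsets, so its fractional parts may be biased.

We count instead the fractional parts of the nearest set of the form $\{j:x_t(j)>1/2\}$. There are only $T$ such sets, and the filler fixes them in advance. When the potential is near its maximum, the filler must be pouring into the highest cups, so one of these sets is a good approximation. An approximation error of $k$ cups causes fluctuations of only about $\sqrt{\lambda k}$. This gives a recursion that works inward from both low and high values of $\ell$.

\paragraph{Why greedy steps are not enough}
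For large $p$, the filler can force $p/2$ cups to fill $\Omega(\log\log n)$ (Lemma~\ref{lem:drain}). If it then moves to other cups, a greedy emptier spreads this water over $\omega(p)$ of them. A cleanup phase reverses the spreading by raising cups to load $N$, and only $O(m)$ cups can be that high. The danger is that the filler abandons a cup while it is being raised. The random triggers make this rare.

\paragraph{Why we round twice}
A phase needs about $\lambda$ steps to fill a frequently used cup. Over that time the total excess $\sum_t(|A_t|-p)^+$ must stay $O(m)$. Offsets alone do not ensure this, because the filler can reuse one lucky set of offsets in every step. Lemma~\ref{lem:round}(c) rules out such reuse. That lemma allows an error of $7$ in each cup, so we also need the light buffer to keep most cups below fill $2$.

\paragraph{Unending guarantees}
In a very long game, rare fluctuations make the emptier idle, and the lost work is never recovered. Our single-processor emptier never idles. It borrows from a constant reserve in the most recently used cups. The amount outstanding at time $t$ is then governed by $O(n^2)$ earlier times that the filler fixes in advance, however large $t$ is.

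\section{Algorithm Analysis}\label{sec:analysis}

This section proves Theorem~\ref{thm:main}. We first study the arrivals, then the backlog, and finally the cleanup phases.

\subsection{The light buffer}

For a set $B$ of cups, put $F_B(t)=\sum_{j\in B}(u_j(t)-1/2)$. Cup $j$ has $c_j(s,t)+u_j(s)-u_j(t)$ crossings in $(s,t]$, so the total number of crossings is
\begin{equation}\label{eq:cross}
p(t-s)+F_{[n]}(s)-F_{[n]}(t).
\end{equation}

\begin{lemma}[Fluctuations of the offsets]\label{lem:offsets}
Fix sets $B,B'$ and times $s<t$. With high probability,
\[
|F_B(t)-F_{B'}(t)|=O\bigl(\sqrt{\lambda|B\triangle B'|}\bigr)
\quad\text{and}\quad
|F_B(t)-F_B(s)|=O\bigl(\sqrt{\lambda V}+\lambda\bigr),
\]
where $V=\sum_{j\in B}\min\{c_j(s,t),\,t-s-c_j(s,t),\,1\}$.
\end{lemma}
\begin{proof}
The first bound is Hoeffding's inequality. For the second, as observed in~\cite{BFK19}, the variables $u_j(s)-u_j(t)$ are independent centered Bernoulli variables with parameters $c_j(s,t)\bmod1$. The variance of each is at most the distance from $c_j(s,t)$ to the nearest integer. Their total variance over $B$ is thus at most $V$, and Bernstein's inequality applies.
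\end{proof}

\begin{lemma}[The debt is small]\label{lem:debt}
With high probability, $D=O(\lambda)$ at all times.
\end{lemma}
\begin{proof}
Let $I=\lceil\log_2\lambda\rceil$. For $0\le i\le I$, let $Q_i$ be the debt plus the number of stored jobs of priority at least $2^{-i}$, and let $\mu_i$ be its maximum over the game. Note that $Q_0=D$.

Suppose that $\mu_i$ is attained at time $t$, and let $s\le t$ be the last time at which $Q_i=0$. In every step of $(s,t]$, each of the $p$ repetitions lowers $Q_i$. Each crossing raises $Q_i$ by at most $1$. By \eqref{eq:cross} and Lemma~\ref{lem:offsets}, applied to all intervals at once,
\[
\mu_i\le n\qquad\text{and}\qquad\mu_i=O\bigl(\sqrt{\lambda V}+\lambda\bigr),\quad\text{where }V=\sum_j\min\{c_j(s,t),1\}.
\]
No stored job of priority below $2^{-i}$ is released during $(s,t]$. So every cup that has priority in $[2^{-i-1},2^{-i})$ and a crossing in $(s,t]$ has a stored job at time $t$. For a fixed interval, the number of such cups is a sum of independent indicators with mean $2^{-i-1}V$. With high probability it is at least $2^{-i-2}V-O(\lambda)$ for all intervals and all $i$. For $i<I$ this gives $V\le2^{i+2}(\mu_{i+1}+O(\lambda))$.

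Put $a_i=\log_2(1+\mu_i/\lambda)$. The two estimates give $a_i\le O(1)+i/2+a_{i+1}/2$. Therefore
\[
a_0\le\sum_{i\ge0}2^{-i}\bigl(O(1)+i/2\bigr)+2^{-I}\log_2(1+n)=O(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:single}
For $p=1$, with high probability, asymmetric smoothed greedy has tail size $O(\lambda)$ throughout the game.
\end{theorem}
\begin{proof}
By induction on time, the cups of positive height under this algorithm are exactly those with a stored job, and $\sum_j(Z_j-1)^+=D$. Apply Lemma~\ref{lem:debt}.
\end{proof}

\subsection{Balanced rounding}\label{sec:rounding}

Consider integer vectors with one coordinate for each cup, one for each step, and one further coordinate $*$. Let $v(j,t)$ be the vector that is $1$ at cup $j$, at step $t$ and at $*$, and is $0$ elsewhere. Let $\mu$ be the following product distribution. A cup coordinate takes the values $-1,0,1$ with probabilities proportional to $1,\sqrt2,1$. Any other coordinate takes each value $a\in\mathbb Z$ with probability proportional to $2^{-|a|/4}$.

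\begin{lemma}[Online signing]\label{lem:sign}
Any fixed sequence of vectors of the form $v(j,t)$ can be given random signs online so that each signed partial sum is a sum of six random vectors, each with law $\mu$.
\end{lemma}
\begin{proof}
We run three walks, each started from $\mu$. Given the next vector $v$, a walk at $g$ moves to $g\pm v$ with probability
\[
q_\pm=\tfrac13\min\{1,\mu(g\pm v)/\mu(g)\}
\]
and otherwise stays at $g$. The ratio involves only three coordinates. By detailed balance, each walk has law $\mu$ at all times.

The two coordinates of $v$ other than the cup contribute a factor of at least $2^{-1/2}$ to the ratio. If the cup coordinate of $g$ is $\pm1$, the move toward $0$ thus has ratio at least $1$. If it is $0$, both ratios are at least $1/2$. In either case $q_++q_-\ge1/3$, and of course $q_\pm\le1/3$.

Following Aden-Ali~\cite{AA26}, we couple the three moves so that they sum to $\pm v$. The pair $(q_+,q_-)$ is a convex combination of $(\frac13,0)$, $(0,\frac13)$ and $(\frac13,\frac13)$. By mixing, we may assume that each walk has one of these three laws. Say that $k$ of the walks have the two-sided law $(\frac13,\frac13)$.

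With probability $k/6$ all three walks move, and two of the moves cancel. If $k=1$, the two-sided walk moves opposite to a fixed one of the others. If $k\ge2$, two of the two-sided walks move in opposite directions chosen by a fair coin, and a third two-sided walk, if present, uses another fair coin. This uses probability at most $1/3$ for each direction of each walk. The unused probabilities sum to $(3+k)/3-k/2=1-k/6$, and we realize them by moving exactly one walk.

We give $v$ the sign of the total move. A signed partial sum then equals the three current positions minus the three initial ones, and $\mu$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We round one binary digit at a time, as in~\cite{LSV86}. Run an independent copy of the signing algorithm for each $i\ge1$. In step $t$, truncate each $x_t(j)$ to a multiple of $2^{-I}$, where $I=\lceil\log_2n\rceil+t$. The truncation errors over all cups and steps sum to at most $1$. Then, for $i=I,\dots,1$, if the current value is an odd multiple of $2^{-i}$, give $v(j,t)$ to copy $i$ and add $\pm2^{-i}$ according to the sign. The value stays in $[0,1]$ and ends in $\{0,1\}$. Let $G_t$ be the set of cups whose value ends at $1$.

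The input of copy $i$ is determined by the filler and by the copies with larger index. So Lemma~\ref{lem:sign} applies to copy $i$ conditionally on those copies. Let $d_i$ be its signed sum at time $t$, and let $d=\sum_i2^{-i}d_i$. Up to truncation errors, $d$ has coordinate $\Gamma_j(t)-X_j(t)$ at cup $j$, coordinate $|G_s|-p$ at each step $s\le t$, and coordinate $E_t$ at $*$. The cup coordinates of each $d_i$ are at most $6$ in absolute value, which gives (a).

For a finite set $J$ of coordinates other than cups, let $\|\cdot\|_J$ be the $\ell_1$ norm on $J$. There is an absolute constant $\gamma>0$ with $\E e^{\gamma\|g\|_J}\le2^{|J|}$ for $g\sim\mu$. The vector $d/6$ is a combination of such vectors with nonnegative weights of sum at most $1$. Jensen's inequality gives $\E e^{\gamma\|d\|_J/6}\le2^{|J|}$. Markov's inequality now yields (b) with $J=\{*\}$ and (c) with $J=(s,t]$.
\end{proof}

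\begin{lemma}[Properties of the arrivals]\label{lem:arrivals}
With high probability, the following hold for all $s<t\le T$:
\begin{enumerate}
\item[(a)] $\sum_{s<i\le t}(|A_i|-p)\le O(\lambda)$;
\item[(b)] $\sum_{s<i\le t}(|A_i|-p)^+=O(t-s+\lambda)$;
\item[(c)] all but $O(m)$ cups have $K_j(t)-Y_j(t)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:round}, since $|A_i|\le|G_i|$. For (c) it is enough to show that $U=\sum_j(L_j-Y_j)$ is $O(m)$. If $|A_i|<|G_i|$, then every cup with $L_j(i)>Y_j(i)$ lies in $A_i$, so $U(i)\le17|G_i|=O(m)$. Let $s\le t$ be the last such step, or $0$ if there is none. During $(s,t]$ the buffer releases at most $p(t-s)+D(t)$ jobs, and there are $p(t-s)+E_t-E_s$ arrivals. By Lemmas~\ref{lem:round} and~\ref{lem:debt}, $U(t)\le U(s)+O(\lambda)$.
\end{proof}

\subsection{Backlog}

Let $\theta(t)$ be the $p$-th largest height at time $t$. Heights change by at most $1$ per step, so $\theta$ does too. For an integer $\ell$, put $W_\ell(t)=\sum_j(Z_j(t)-\ell)^+$.

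Fix a constant $\ell_0\ge1$. Call a step \defn{orderly} if a cup of height above $\ell_0$ goes unserved only when $p$ cups at least as high are served. Here heights are measured just after the filler's move. Call step $t$ \defn{critical} if
\[
W_\ell(t)+p\ell\ge p(N-3)\qquad\text{for some }\ell_0\le\ell\le N/2 .
\]

\begin{proposition}\label{prop:backlog}
If $C_1$ is large enough, then with high probability the offsets have the following property. For any sequence of services that keeps the heights nonnegative, if $\theta$ first reaches $N$ at a time $t_0\le T$, then some step $t\le t_0$ is critical and not orderly.
\end{proposition}
\begin{proof}
Let $B_i=\{j:x_i(j)>1/2\}$, so that $|B_i|<2p$. Assume that the bounds of Lemma~\ref{lem:offsets} hold for all times and for all sets among $B_1,\dots,B_T$ and their complements. Suppose that $t_0$ exists and that all critical steps up to $t_0$ are orderly. We consider only times up to $t_0$.

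Let $P(t)$ be a set of $p$ highest cups at time $t$. Let $B^*(t)$ be a set among $B_1,\dots,B_T$ that minimizes $|B_i\triangle P(t)|$. Our potential is
\[
\Pi_\ell(t)=W_\ell(t)+p\ell+F_{B^*(t)}(t).
\]
Its last term is at most $p$ in absolute value. We have
\begin{equation}\label{eq:slope}
\Pi_{\ell+1}(t)-\Pi_\ell(t)=p-|\{j:Z_j(t)>\ell\}|,
\end{equation}
so $\Pi_\ell(t)$ is convex in $\ell$ and is smallest at $\ell=\theta(t)$. Define
\[
\Psi=\max_t\Pi_{\theta(t)}(t)\qquad\text{and}\qquad\Delta(\ell)=\max_t\Pi_\ell(t)-\Psi .
\]
Then $\Psi\ge\Pi_N(t_0)\ge p(N-1)$. By \eqref{eq:slope}, $0\le\Delta(\ell)\le nN$ for $0\le\ell\le N$. We will show that $\Delta$ is tiny near $N/4$, and then derive a contradiction.

\begin{claim}\label{clm:interval}
Let $\ell_0<\ell\le N/2$, and suppose that $\Pi_\ell(t)\ge\Psi$ and $|\theta(t)-\ell|\ge8$. Put
\[
H=\begin{cases}\{j:Z_j(t)\ge\ell\}&\text{if }\theta(t)>\ell\quad\text{(Case A)},\\ \{j:Z_j(t)>\ell\}&\text{if }\theta(t)<\ell\quad\text{(Case B)},\end{cases}
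\]
and let $k=\bigl||H|-p\bigr|$. Then there is a time $s$ with $\theta(s)=\ell$ and
\[
\Pi_\ell(t)-\Pi_\ell(s)\le\varphi(k):=\min\{5k,\ \kappa(\sqrt{\lambda k}+\lambda)\},
\]
where $\kappa$ is a constant that does not depend on $C_1$.
\end{claim}
\begin{proof}
Let $s$ be the last time before $t$ with $\theta(s)=\ell$, or $0$ if there is none. Then $\theta-\ell$ has constant sign on $(s,t]$. Let $s\le t'\le t$, and suppose that all steps in $(t',t]$ are orderly.

In Case A, each of these steps serves $p$ cups of height above $\ell$. No cup drops below height $\ell$, so every served cup lies in $H$. In step $i$ the total virtual fill of $H$ therefore falls by $\sigma_i=\sum_{j\notin H}x_i(j)$.

In Case B, each of these steps serves every cup of height above $\ell$, since otherwise $\theta$ would be at least $\ell$ afterward. No cup rises above height $\ell$, so the cups of $H$ are above $\ell$ throughout $[t',t]$ and are always served. In step $i$ their total virtual fill falls by $\sigma_i=\sum_{j\in H}(1-x_i(j))$.

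In both cases,
\[
W_{\ell-1}(t')\ge\sum_{j\in H}(f_j(t')-\ell)\ge\sum_{j\in H}(f_j(t)-\ell)\ge W_\ell(t)\ge p(N-2-\ell)>0 .
\]
So $t'>0$, and step $t'$ is critical and hence orderly. By backward induction, all steps in $(s,t]$ are orderly and $s>0$. Thus $\theta(s)=\ell$ and $t-s\ge8$. With $\sigma=\sum_{s<i\le t}\sigma_i$, the fall in the virtual fill of $H$ gives
\begin{equation}\label{eq:leak}
W_\ell(t)+F_H(t)\le W_\ell(s)+F_H(s)-\sigma .
\end{equation}

Let $P$ be either $P(s)$ or $P(t)$. Then $P\subseteq H$ in Case A and $H\subseteq P$ in Case B, so $|P\triangle H|=k$. Choose $i\in(s,t]$ with $\sigma_i\le\sigma/8$, and put $B=B_i$. The sums $\sum_{j\notin P}x_i(j)$ and $\sum_{j\in P}(1-x_i(j))$ are equal, and they are at most $\sigma_i+k$. Hence $|B\triangle P|\le\sigma/2+4k$. By minimality, $B^*(s)$ and $B^*(t)$ are at least this close to $P(s)$ and $P(t)$ respectively. So each of $B$, $B^*(s)$ and $B^*(t)$ differs from $H$ in at most $\sigma/2+5k$ cups. Adding or removing a cup changes $F$ by at most $1/2$, and \eqref{eq:leak} gives
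\[
\Pi_\ell(t)-\Pi_\ell(s)\le5k-\sigma/2 .
\]

This proves the first bound, and for the second we may assume that $\sigma\le10k$. The three sets are now within $10k$ of $H$, so Lemma~\ref{lem:offsets} gives
\[
\Pi_\ell(t)-\Pi_\ell(s)\le\bigl[W_\ell(t)-W_\ell(s)+F_B(t)-F_B(s)\bigr]+O(\sqrt{\lambda k}).
\]
In Case A every service lowers $W_\ell$. By \eqref{eq:cross}, the bracket is at most $F_{[n]\setminus B}(s)-F_{[n]\setminus B}(t)$, and for this set $V\le|H\setminus B|+\sigma\le20k$. In Case B, $W_\ell$ never increases. The bracket is then at most $F_B(t)-F_B(s)$, and for this set $V\le|B\setminus H|+\sigma\le20k$. In both cases Lemma~\ref{lem:offsets} bounds the bracket by $O(\sqrt{\lambda k}+\lambda)$.
\end{proof}

Now let $\ell_0+18<\ell\le N/2-18$, and let $t$ maximize $\Pi_\ell(t)$. If $\theta(t)=\ell$, then $\Delta(\ell)=0$. If $\theta(t)>\ell$, then $\Pi_{\ell-8}(t)\ge\Pi_\ell(t)\ge\Psi$, and we apply the claim at level $\ell-8$. The resulting time $s$ has $\Pi_{\ell-8}(s)\le\Psi$, so $\Delta(\ell)\le\varphi(k)$. By \eqref{eq:slope} and convexity, $\Pi_{\ell-18}(t)\ge\Psi+10k$, so $k\le\Delta(\ell-18)/10$. If $\theta(t)<\ell$, the same argument applies at level $\ell+8$. We conclude that
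\[
\Delta(\ell)\le\varphi\bigl(\tfrac1{10}\max\{\Delta(\ell-18),\Delta(\ell+18)\}\bigr).
\]

Each use of this inequality shortens the range of levels by $18$ at both ends. Start from $\Delta\le nN\le e^{2\lambda}$. The second term of $\varphi$ reduces the bound to $O(\lambda)$ in $O(\log\lambda)$ rounds. The first term then halves the bound in each further round. So if $C_1$ is large enough, $\Delta<1$ on $[\ell-1,\ell+8]$ for $\ell=\lfloor N/4\rfloor$.

Take $t$ with $\Pi_{\theta(t)}(t)=\Psi$. The differences \eqref{eq:slope} are integers, so $\Pi_{\ell'}(t)=\Psi$ for all $\ell'\in[\ell-1,\ell+8]$. Hence exactly $p$ cups have height at least $\ell$, and all of them have height at least $\ell+8$. The claim applies with $k=0$ and gives a time $s$ with $\theta(s)=\ell$ and $\Pi_\ell(s)\ge\Psi$. By \eqref{eq:slope}, $\Pi_{\ell+1}(s)\ge\Psi+1$. This contradicts $\Delta(\ell+1)<1$.
\end{proof}

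\begin{theorem}\label{thm:smoothed}
For every $p$, with high probability, smoothed greedy and asymmetric smoothed greedy have backlog $O(\log\lambda)$ throughout the game.
\end{theorem}
\begin{proof}
All steps of these algorithms are orderly with $\ell_0=1$, so $\theta<N$ by Proposition~\ref{prop:backlog}. A height rises only in a step $t$ in which the cup is unserved, and it is then at most $\theta(t)+1$.
\end{proof}

\subsection{Cleanup phases}

We return to the algorithm of Section~\ref{sec:alg}, with $C_1$ given by Proposition~\ref{prop:backlog} for $\ell_0=18$.

\begin{lemma}[Few cups are held]\label{lem:held}
With high probability, $O(m/\log\lambda)$ cups are held in each cleanup step.
\end{lemma}
\begin{proof}
A held cup is not served, so it becomes full after at most $N$ arrivals. If cup $j$ is held in step $t$ of a block that begins after time $s$, then
\[
\tau_j<Y_j(t)-Y_j(s)\le\tau_j+N .
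\]
Condition on arrivals that satisfy Lemma~\ref{lem:arrivals}. They are independent of the triggers. Fix $s<t\le s+\lambda$. There are $O(p\lambda)$ arrivals in $(s,t]$, so $O(m\lambda^{1/4})$ cups have more than $w$ of them. Each such cup satisfies the display independently, with probability at most $N/w$. The expected number that do is $\nu=O(mN\lambda^{-1/2})$. For $k=\kappa m/\ln\lambda$ with $\kappa\ge1$ and $\lambda$ large, the probability that at least $k$ do is at most $(e\nu/k)^k\le\lambda^{-k/4}\le e^{-\kappa\lambda/4}$. Take a union bound over $s$ and $t$.
\end{proof}

From now on we assume the conclusions of Lemmas~\ref{lem:arrivals} and~\ref{lem:held} and Proposition~\ref{prop:backlog}. The rest of the argument is deterministic.

\begin{lemma}[Bounds on the loads]\label{lem:load}
If $C_2$ is large enough, then for every $t\le T$:
\begin{enumerate}
\item[(a)] $z_j(t)\le N+1$ for every cup $j$;
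\item[(b)] $\sum_jz_j(t)\le pN+\kappa_1m$, where $\kappa_1$ is a constant that does not depend on $C_2$;
\item[(c)] if $t$ is a cleanup step, then at most $p-m/N$ cups are full and exactly $p$ cups are served.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_0$ be the first time at which $\theta=N$, or $T$ if there is none. We first prove the lemma for $t\le t_0$, by induction.

Suppose that $t$ is a cleanup step with $h$ full cups. By (b) at time $t-1$, we have $h(N-1)+C_2m\le pN+\kappa_1m$. For $C_2\ge\kappa_1+2$ this gives $h\le p-m/N$. So all full cups in $A_t$ are served, and no load rises past $N$. At most $m$ cups are held, so at least $(C_2-2)m\ge p$ free cups are loaded. This proves (a) and (c) for a cleanup step.

In a greedy step, the load of a served cup does not rise. A loaded cup that is unserved has load at most $\theta(t)+1\le N+1$. This proves (a).

A step that serves fewer than $p$ cups must be greedy, and it leaves fewer than $p$ cups loaded. The total load is then at most $p(N+1)$. Since the last such step, or since time $0$, the total load has grown by at most $O(\lambda)$, by Lemma~\ref{lem:arrivals}(a). This proves (b).

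It remains to show that $\theta$ never reaches $N$. By \eqref{eq:17}, greedy steps are orderly. By Proposition~\ref{prop:backlog}, it is therefore enough to show that every critical step $t\le t_0$ is greedy.

Suppose that $W_\ell(t)+p\ell\ge p(N-3)$ with $18\le\ell\le N/2$. Let $\nu$ be the smaller of $p$ and the number of cups of height above $\ell$. All heights are at most $N+18$. So if $\nu<p$, then $W_\ell(t)\le\nu(N-\ell)+18p$, and hence $(p-\nu)(N-\ell)\le21p$. In every case $(p-\nu)\ell\le21p$. Using $z_j-1\ge Z_j-18$, we get
\[
\sum_j(z_j(t)-1)^+\ge W_\ell(t)+\nu(\ell-18)\ge W_\ell(t)+p\ell-39p\ge pN-42p .
\]
Subtracting this from (b) shows that at most $(\kappa_1+42)m$ cups are loaded at time $t$. At most $p$ more were loaded at time $t-1$. So step $t$ is greedy if $C_2\ge\kappa_1+43$.
\end{proof}

\begin{lemma}[New units do not accumulate]\label{lem:cleanup}
At the end of every cleanup step, the number $M$ of new units in cups of load below $N$ is $O(m)$.
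\end{lemma}
\begin{proof}
Fix a phase. At the end of one of its steps, define the \defn{surplus} $\Phi$ to be $\sum(y_j-1)^+$, summed over the cups that were free in that step. At the start of a block, take the sum over all cups of load below $N$. Within a block, the set of free cups only shrinks. By Lemma~\ref{lem:held}, the held cups contain $O(m)$ units in total.

\emph{The surplus controls $M$.} If a step serves a cup of class (5), then it serves all free cups with new units. There are at most $p$ of these, so $M\le\Phi+O(m)$ afterward. In any other step, each of the $p$ services either cancels an arrival to a full cup or removes a new unit from a cup that is not full. Then $M$ grows by at most $|A_t|-p$. By Lemma~\ref{lem:arrivals}(a),
\begin{equation}\label{eq:M}
M(t)\le\max_{i\le t}\Phi(i)+O(m),
\end{equation}
where the maximum is over the steps of the phase.

\emph{One step.} Let $p'$ be the number of services that remain after class (1). By Lemma~\ref{lem:load}(c), $p'\ge m/N$. Put $e_t=(|A_t|-p)^+$. Let $\alpha$ and $\beta$ count the arrivals to free cups that had $y_j\ge1$ and $y_j=0$ respectively, so that $\alpha+\beta\le p'+e_t$. Let $\zeta$ count the services in class (2). The surplus grows by at most $\alpha-\zeta$.

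Call an unserved cup of class (3) \defn{stranded}. There are $\nu_t=(\beta-p'+\zeta)^+$ stranded cups. If $\nu_t>0$, then $\nu_t+\alpha-\zeta=\alpha+\beta-p'\le e_t$. If $\nu_t=0$, then either $\zeta=p'$, or all of class (2) is served and $\zeta\ge\alpha$. In all cases,
\begin{equation}\label{eq:step}
\nu_t+(\text{growth of }\Phi\text{ in step }t)\le e_t .
\end{equation}
By Lemma~\ref{lem:arrivals}(b), the $e_t$ sum to $O(\lambda)$ over a block.

\emph{One block.} We show by induction that every block starts with surplus at most $\kappa_2m$, for a suitable constant $\kappa_2$. The lemma then follows from \eqref{eq:M} and \eqref{eq:step}. The first block starts with surplus $0$.

Consider a complete block, and suppose that $\Phi\ge m$ after each of its steps. A free cup has $y_j\le N$, so in each step class (2) contains at least $m/N$ cups. The block therefore has at least $\lambda m/N$ services in class (2).

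A cup that gets such a service either had a new unit when the block began, or was stranded during the block. By \eqref{eq:M}, \eqref{eq:step} and the induction hypothesis, there are at most $(2\kappa_2+O(1))m$ such cups. Each begins the block with at most $N$ new units and gets fewer than $2w$ arrivals while it is free. Hence
\[
\lambda m/N\le(2\kappa_2+O(1))\,m\,(N+2w),
\]
which is false for large $\lambda$.

So $\Phi<m$ after some step of the block. By \eqref{eq:step}, the block ends with $\Phi\le m+O(\lambda)$, and the held cups add $O(m)$ when the next block starts. These two constants do not depend on $\kappa_2$, so a large enough $\kappa_2$ completes the induction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $1\le p\le n$ and $\lambda\ge\max\{2,\ln(nT)\}$. There is a randomized emptier such that, against any oblivious filler and with probability at least $1-e^{-\lambda}$, the tail size is $O(\lambda+p)$ and the backlog is $O(\log\lambda)$ throughout the first $T$ steps. In particular, for $\poly n$ steps and with probability $1-1/\poly n$, the tail size is $O(\log n+p)$ and the backlog is $O(\log\log n)$.
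\end{theorem}
\begin{proof}
Increasing $\lambda$ by a constant factor, we may assume that it is a large integer. Use the algorithm of Section~\ref{sec:alg}. By Lemma~\ref{lem:load}(a) and \eqref{eq:17}, every fill is below $N+19=O(\log\lambda)$.

After a greedy step $t$, at most $C_2m+|A_t|=O(m)$ cups are loaded. Every phase is preceded by a greedy step. During a phase, a loaded cup either was loaded when the phase began, or has load at least $N$, or contributes to $M$. By Lemmas~\ref{lem:load}(b) and~\ref{lem:cleanup}, there are $O(m)$ cups of each kind.

Finally, a cup with fill at least $2$ has $Z_j\ge2$. So it is loaded or has $K_j-Y_j\ge2$, and Lemma~\ref{lem:arrivals}(c) completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

This section shows that both bounds of Theorem~\ref{thm:main} are optimal for games of polynomial length.

\begin{theorem}\label{thm:lower}
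Let $n$ be sufficiently large, $p<n$ and $b\ge1$. Suppose that against every oblivious filler, with probability at least $1-1/n$, an emptier keeps the backlog at most $b$ and the tail size at most $s$ for $n^2b$ steps. Then $s=\Omega(\log n+p)$ and $b=\Omega(\log\log n)$.
\end{theorem}

The new part of the theorem is the term $\log n$. Versions of the other bounds appear in~\cite{DR91,BFK19,K20,K21}, and we give short proofs. The first strategy is the shrinking-set construction of those papers. Guessing half of the set at once, instead of one step at a time, saves the factor $\log\log n$ lost in~\cite{K21}.

\begin{lemma}[Halving]\label{lem:halve}
Let $h\ge1$ be an integer, and let $k\le n$ be a positive multiple of $4^hp$. There is an oblivious filler that, within $k$ steps and with probability at least $4^{-k}$, brings $k/4^h$ cups to fill at least $h$.
\end{lemma}
\begin{proof}
Start with a set $S_0$ of $k$ cups. In round $i=0,\dots,2h-1$, pour evenly into $S_i$ for $|S_i|/(2p)$ steps, so that each of its cups gains $1/2$. Then let $S_{i+1}$ be a uniformly random half of $S_i$. The emptier touches at most half of $S_i$ during the round. So with conditional probability at least $2^{-|S_i|}$, it has touched no cup of $S_{i+1}$. This happens in every round with probability at least $2^{-2k}$, and then every cup of $S_{2h}$ has fill $h$.
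\end{proof}

The second strategy keeps most cups pinned by pouring a full unit into them, as in~\cite{K20,K21}. Let $k\ge1$ satisfy $2k+1\le p<n$, and put $h=\sum_{i=2}^{k+1}\frac1i-1$. The filler plays \defn{draining rounds} of $k$ steps each. A round begins with a uniformly random set $S$ of $k+1$ cups in $[p+1]$. In each step the filler pours $1-1/|S|$ into each cup of $S$ and $1$ into each other cup of $[p+1]$. It then deletes a uniformly random cup from $S$.

Call a round \defn{calm} if, when it begins, the backlog is at most $b$ and at least half of the cups in $[p+1]$ have fill at most $h$.

\begin{lemma}[Draining]\label{lem:drain}
For any emptier and any $b\ge0$, the expected number of calm rounds in the infinite game is at most $(k+2)^{2k+2}\,((p+1)b+1)$.
\end{lemma}
\begin{proof}
The total fill of $[p+1]$ never decreases, and it is at most $(p+1)b$ when a calm round begins. So at most $(p+1)b+1$ calm rounds raise it by $1$ or more. It is enough to show that each calm round does so with conditional probability at least $(k+2)^{-2k-2}$.

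At least $\max\{k+1,(p+1)/2\}$ cups of $[p+1]$ have fill at most $h$. So with probability at least $(k+2)^{-k-1}$, all cups of $S$ start with fill at most $h$. Given this, with probability at least $(k+1)^{-k}$, every step that leaves some cup of $S$ untouched is followed by the deletion of such a cup. Assume that both events occur.

If some step leaves two cups of $[p+1]$ untouched, then the total fill rises by at least $1$. Otherwise, the last remaining cup of $S$ is touched in all $k$ steps. It starts with at most $h$ units and receives $k-h-1$, so at most $k-1$ units are removed from it. Again the total fill rises by at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $L=\log_2n$. For $k\le L/3$, Lemma~\ref{lem:halve} succeeds with probability greater than $1/n$. If $p\le L/48$, take $h=2$ and the largest admissible $k\le L/3$. This gives $s=\Omega(\log n)$. If $p\le\sqrt L$, take the largest $h$ with $k=4^hp\le L/3$. This gives $b=\Omega(\log\log n)$.

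If $p>\sqrt L$, play draining rounds with $k=\lfloor\sqrt L/3\rfloor$. Then $h=\Omega(\log\log n)$, and in particular $h\ge2$. By Lemma~\ref{lem:drain}, the expected number of calm rounds is at most $n^{1+o(1)}b$. If $b\le h$ or $s\le p/2$, then with probability at least $1-1/n$ the first $\lfloor n^2b/k\rfloor$ rounds are all calm, a contradiction. So $b>h$ and $s>p/2$. Together these cases cover every $p$.
\end{proof}

\section{Unending Guarantees}\label{sec:unending}

We now let the game run forever. With many processors, the backlog bound of Theorem~\ref{thm:main} cannot survive. The following was known for greedy-like emptiers~\cite{K20}, and it holds for all of them.

\begin{theorem}\label{thm:nounending}
For $3\le p<n$, there are an oblivious filler and times $t_1<t_2<\cdots$ such that, for every emptier, the probability that the backlog at time $t_i$ is at most $\ln p-3$ tends to $0$.
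\end{theorem}
\begin{proof}
Play draining rounds with $k=\lfloor(p-1)/2\rfloor$, so that $h\ge\ln p-3$. We may assume that $h\ge0$. With $b=h$, a round is calm exactly when it begins with backlog at most $h$. By Lemma~\ref{lem:drain}, the probabilities of these events have a finite sum.
\end{proof}

With one processor, an unending guarantee is possible. The emptier below uses memory, so the lower bound of~\cite{K21} for monotone stateless emptiers does not apply to it.

\begin{theorem}\label{thm:unending}
There is a randomized emptier for $p=1$ with the following guarantee. For every oblivious filler, every time $t$ and every $\lambda\ge2+\ln n$, with probability at least $1-e^{-\lambda}$, the backlog at time $t$ is $O(\log\lambda)$ and only $O(\lambda)$ cups have fill above $42$.
\end{theorem}

\subsection{The borrowing algorithm}

We use only the rounding of Lemma~\ref{lem:round}. The cups of $G_t$ get arrivals in step $t$, and the load of cup $j$ is now $z_j=\Gamma_j-S_j$. Loads may be negative, but never below $-28$. Cup $j$ \defn{ticks} in step $t$ if $\lfloor X_j(t)\rfloor>\lfloor X_j(t-1)\rfloor$, and all cups tick at time $0$. The ticks depend only on the filler.

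In each step, after adding the arrivals, the emptier serves a cup of largest load if that load is positive. Otherwise it \defn{borrows}: among the cups of load above $-28$, it serves one whose latest tick is most recent.

One cup is served in every step, so $\sum_jz_j(t)=E_t$. Since $E_t\ge-7n$, there is always a cup to borrow from. The quantity $X_j-S_j+35$ is always nonnegative, so it bounds the fill of cup $j$. Hence the fill is at most $z_j+42$.

\subsection{Analysis}

\begin{lemma}[Little is borrowed]\label{lem:borrow}
For each time $t$ there is a set $\mathcal T$ of $O(n^2)$ times, depending only on $t$ and the filler, such that always
\[
\sum_j\max\{-z_j(t),0\}\le2+2\max_{i\in\mathcal T}|E_i| .
\]
\end{lemma}
\begin{proof}
For $\sigma\le i$, put $V_\sigma(i)=\sum_j\min\{c_j(\sigma,i),1\}$. This is nondecreasing in $i$ and at most $n$. For each cup, consider each time $\sigma$ among its last $42$ ticks up to time $t$. For each value taken by $\lfloor V_\sigma\rfloor$ on $[\sigma,t]$, put the first time at which it is taken into $\mathcal T$. Then $|\mathcal T|\le42n(n+1)$.

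Suppose that some load is negative at time $t$. Let $s\le t$ be the last step that borrows from a cup whose load is negative at time $t$, and let $j$ be that cup. Only borrowing can make a load negative or lower a negative load. So the cups that are negative at time $t$ are negative and unserved throughout $(s,t]$. No load is positive at time $s$, and it follows that the left side of the lemma is at most $-E_s$.

Cup $j$ has at most $27$ arrivals in $(s,t]$, so $c_j(s,t)\le41$ by Lemma~\ref{lem:round}(a). Its last tick $\sigma\le s$ is therefore among its last $42$ ticks up to time $t$. Let $H$ be the set of cups that tick in $(\sigma,s]$. The emptier preferred $j$ to all of them, so they all have load $-28$ at time $s$. Thus $-E_s\ge28|H|$.

Let $i\in\mathcal T$ be the first time from $\sigma$ on with $\lfloor V_\sigma(i)\rfloor=\lfloor V_\sigma(s)\rfloor$. A cup outside $H$ receives less than $1$ unit in $(\sigma,s]$. So during $(i,s]$ the cups outside $H$ together receive at most $V_\sigma(s)-V_\sigma(i)<1$. During the same steps, the water received by a cup of $H$ exceeds its number of arrivals by at most $14$. Hence
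\[
-E_s\le-E_i+1+14|H|\le|E_i|+1-E_s/2 ,
\]
and so $-E_s\le2|E_i|+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unending}]
By Lemma~\ref{lem:round}(b), with probability at least $1-e^{-\lambda}$ we have $|E_i|=O(\lambda)$ for all $i\in\mathcal T\cup\{t\}$. The loads at time $t$ sum to $E_t$. By Lemma~\ref{lem:borrow}, the positive loads then sum to $O(\lambda)$. So only $O(\lambda)$ cups have fill above $42$.

For $\ell\ge1$, let $H_\ell=\{j:z_j(t)\ge\ell\}$, and let $s\le t$ be the last time at which all loads are at most $\ell$. Every step in $(s,t]$ serves a cup of load above $\ell$, so all $t-s$ services go to $H_\ell$. In these steps $H_\ell$ receives at most $t-s$ units of water, and hence at most $t-s+14|H_\ell|$ arrivals. Therefore
\[
\sum_{j\in H_\ell}(z_j(t)-\ell)\le14|H_\ell|,
\]
which gives $|H_{\ell+28}|\le|H_\ell|/2$. Since $|H_1|=O(\lambda)$, every load is $O(\log\lambda)$.
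\end{proof}

\end{document}
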